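# THE GONALITY OF EXPANDING COVERS IN POSITIVE CHARACTERISTIC

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *gonality* gon(C) of a curve C over an algebraically closed field is the least degree of a non-constant map from its smooth completion to ℙ¹. Lower bounds for the gonality of covering curves lead to finiteness theorems for points of bounded degree. Over ℂ, Zograf and Abramovich derived such bounds for modular curves from a spectral gap [2]. Ellenberg, Hall and Kowalski [6] extended this to general families of covers, using the following notions.

Let U be a smooth connected curve over an algebraically closed field k. Let S be a finite symmetric set of topological generators for its tame fundamental group. A connected tame étale cover Uᵢ → U of degree dᵢ determines a Schreier graph, which records the action of S on a fibre. Let λᵢ be the first non-zero eigenvalue of its combinatorial Laplacian. A family with dᵢ → ∞ is an *expander* family if inf λᵢ > 0. It is *esperantist* if λᵢ ≥ c(log 2dᵢ)^(−A) for fixed c > 0 and A ≥ 0.

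Suppose that k = ℂ and that S generates the topological fundamental group. It is proved in [6] that an esperantist family then satisfies

$$\mathrm{gon}(U_i)\ge c'\,d_i\,(\log 2d_i)^{-2A}.$$

In particular, gonality grows linearly in an expander family. The final section of [6] asks for an analogue in positive characteristic.

**Question (Ellenberg, Hall, Kowalski).** *Let U be a curve over a finite field or a global field of characteristic p. Let {Uᵢ → U} be an expander family of tame covers. Must gon(Uᵢ) tend to infinity?*

They note that tame covers lift to characteristic zero with the same genus, but gonality can drop under reduction. Gonality is known to be unbounded in several important families in characteristic p. Poonen [10] proved this for modular curves. Cadoret [4], and Cadoret and Tamagawa [5], did so for various covers arising from étale cohomology.

A profinite group has many generating sets, so we single out those that come from topology. Let p be odd and let U = ℙ¹ − {1, −1, ∞} over $\overline{\mathbb F}_p$, with coordinate s. Each embedding $\iota\colon\overline{\mathbb Q}\to\mathbb C$ determines a generating set S_ι, obtained by specialising the standard loops around 1 and −1 (see Section 2). These embeddings carry a Haar probability measure. For q = pʳ ≥ 9, let V_q be the cover of U defined by

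$$z^{q+1}+sz+\tfrac12(s^2-1)=0,$$

and let C_q be its Galois closure.

Our main theorem answers the question in the negative. For Galois covers, it shows that the answer is positive and finds the exact exponent of growth.

**Theorem 1.**

1. *Let {Uᵢ → U} be tame Galois covers of any curve in any characteristic p > 0, forming an esperantist family for some S. Then gon(Uᵢ) ≥ (dᵢ/84)^(1/3) for all sufficiently large i.*
2. *V_q is a connected tame cover of degree q + 1, and is hyperelliptic of genus (q − 5)/2. The cover C_q has degree q³ − q and gonality at most 2q.*
3. *The families {V_q} and {C_q} are esperantist for every S. For almost every ι, they are expander families for S_ι, as r runs through the primes.*

Thus the exponent 1/3 in (1) is optimal, even for expanders. The examples require p to be odd, and we do not construct any for p = 2. The covers V_q are defined over 𝔽_p. If one prefers the arithmetic fundamental group, one may add a lift of Frobenius to S, which cannot decrease the spectral gap.

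The proof of (1) parallels Lackenby's work on Heegaard genus [9]. He moves a surface of low complexity around a regular cover of a 3-manifold by the deck group. When the group is large, a count produces parallel translates, and these force the cover to fibre. Our counterpart of the surface is a map of low degree to ℙ¹. Its translates generate a function field of small genus, on which a large group can act only if the genus is at most one. In characteristic zero, the group must then be virtually abelian. This is the counterpart of fibring, and it is incompatible with expansion. In characteristic p, the group PGL₂(𝔽_q) is also possible, and it does expand. Tameness limits this possibility, which gives (1). The examples in (2) realise it.

The application of Castelnuovo's inequality to translates of a map is due to Tamagawa [15]; see also [10]. Unbounded growth in (1) can be extracted from such arguments, and what is new there is the sharp exponent. Our equation is a projective polynomial in the sense of Abhyankar [1], with coefficients chosen to remove the wild ramification.

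The Diophantine theorem of [6] therefore also fails in characteristic p.

**Corollary 2.** *Let r run through the primes. Then each V_q has infinitely many points of degree at most two over 𝔽_p(t). However, the covers V_q lift to covers of ℙ¹(ℂ) − {1, −1, ∞} whose gonality is at least cq, for some c > 0.*

*Proof.* The function z has degree two and is defined over 𝔽_p. Its fibres over the elements of 𝔽_p(t) provide the points. Choose ι as in Theorem 1(3). The corresponding lifts form an expander family for the standard loops, so the bound from [6] applies with A = 0. □

## 2. Background material

Throughout, k is algebraically closed of characteristic p > 0. Function fields have transcendence degree one over k, and g denotes genus.

**Castelnuovo's inequality**

The following is Theorem 3.11.3 of [14].

**Theorem 3.** *Let a function field F be the compositum of subfields F₁ and F₂, of indices n₁ and n₂. Then*

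$$g(F)\le n_1g(F_1)+n_2g(F_2)+(n_1-1)(n_2-1).$$

**Corollary 4.** *Let y₀, …, y_m be non-constant elements of a function field, all of the same degree. Let L₀ = k(y₀, …, y_m) and b = [L₀ : k(y₀)]. Then g(L₀) ≤ (b − 1)².*

*Proof.* Put Eⱼ = k(y₀, …, yⱼ), nⱼ = [Eⱼ : Eⱼ₋₁] and bⱼ = [Eⱼ : k(y₀)]. As the degrees agree, bⱼ also equals [Eⱼ : k(yⱼ)]. Theorem 3 gives

$$\frac{g(E_j)-1}{b_j}\le\frac{g(E_{j-1})-1}{b_{j-1}}+n_j-1.$$

Now Σ(nⱼ − 1) ≤ ∏nⱼ − 1 = b − 1. Hence (g(L₀) − 1)/b ≤ b − 2. □

**Finite groups acting on curves**

Hurwitz's bound fails in characteristic p. We need a version that measures the failure by the amount of wild ramification. The division into cases follows Stichtenoth [13].

**Proposition 5.** *Let a finite group Γ act faithfully on a smooth projective curve of genus g ≥ 2. Let w be the largest order of a p-subgroup that fixes a point. Then |Γ| ≤ 84w³(g − 1).*

*Proof.* If w = 1, this is Hurwitz's bound. So assume that w > 1. Let g₀ be the genus of the quotient. The Riemann–Hurwitz formula reads

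$$\Delta:=\frac{2g-2}{|\Gamma|}=2g_0-2+\sum_x\Big(1-\frac1{e_x}+\beta_x\Big),\qquad \beta_x=\frac1{e_x}\sum_{j\ge1}(|I_j|-1).$$

Here x runs over the branch points, the Iⱼ are the lower ramification groups at a point over x, and e_x = |I₀|.

We claim that wβ_x is an integer. Let m = |I₀/I₁|. The group I₀/I₁ acts on Iⱼ/Iⱼ₊₁ through the j-th power of a faithful character ([12], IV.2). Its orbits on non-trivial elements thus have size m/gcd(m, j). So m divides

$$\sum_{j\ge1}j\,(|I_j|-|I_{j+1}|)=e_x\beta_x.$$

Hence |I₁|β_x is an integer. Since |I₁| divides w, the claim follows.

A wild branch point contributes at least 1 to the sum. Any other contributes 1/2 or at least 2/3. We may assume that Δ < 1/6. Then g₀ = 0. Moreover, either there are at most two branch points, or there are three and two of them are tame of order 2. Take a branch point with |I₁| = w and write its ramification index as wm. In every case

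$$w\Delta=n-\frac1m-\frac w{e'}$$

for some integer n. Here e′ is the other ramification index when there are exactly two branch points, and otherwise the last term is absent.

Suppose that the last term is absent or that e′ ≥ 4w. Since Δ > 0, either n ≥ 2, or n = 1 and m ≥ 2. So wΔ ≥ 1/4.

Suppose instead that e′ < 4w. The number n − w/e′ is a positive multiple of 1/e′. If m ≥ 2e′, then wΔ ≥ 1/(2e′). If m < 2e′, then wΔ is a positive multiple of 1/(me′), and so exceeds 1/(2e′²).

Thus Δ ≥ 1/(32w³) in all cases. □

A finite group acting faithfully on a curve of genus one has an abelian subgroup of index at most 24, namely its translations. In genus zero we have Dickson's classification [16].

**Theorem 6.** *A finite subgroup of PGL₂(k) is one of the following: cyclic; dihedral; A₄, S₄ or A₅; an extension of a cyclic group by a normal p-subgroup, fixing a point of ℙ¹; or a conjugate of PSL₂(𝔽_q) or PGL₂(𝔽_q), where q is a power of p. Every finite p-subgroup fixes a point of ℙ¹.*

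**Specialisation of the fundamental group**

Let p be odd and U = ℙ¹ − {1, −1, ∞}. Fix an inclusion $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$ and take k to be the residue field. An embedding $\iota\colon\overline{\mathbb Q}\to\mathbb C$ gives a homomorphism from π₁(U(ℂ)) to the tame fundamental group of U over k. It has dense image and is well defined up to conjugacy ([8], Exposé XIII).

The standard loops map to generators σ₁, σ₋₁, σ_∞ of inertia groups, with σ₁σ₋₁σ_∞ = 1. For n prime to p, each of them multiplies an n-th root of a local parameter by ζₙ, the reduction of ι⁻¹(e^(2πi/n)). We set

$$S_\iota=\{\sigma_1^{\pm1},\sigma_{-1}^{\pm1}\}.$$

The embeddings ι form a torsor under $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and so carry Haar measure. Cyclotomic polynomials are irreducible over ℚ. Hence, for random ι, the element ζₙ is uniformly distributed among the elements of order n in k^×.

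**Expansion in PSL₂**

Part (1) below is due to Helfgott for prime q, and is contained in [11] in general. Part (2) is the Bourgain–Gamburd method [3], in the form given by Breuillard, Green, Guralnick and Tao [17].

**Theorem 7.** *Let Γ = PSL₂(𝔽_q), and let T be a symmetric generating set.*

1. *The Cayley graph has diameter at most (log |Γ|)^C, for an absolute constant C.*
2. *Let μ be the uniform probability measure on T. Suppose that, for some even m ≤ Λ log |Γ|, the m-fold convolution of μ gives every proper subgroup mass less than |Γ|^(−κ). Then the spectral gap is bounded below in terms of κ, Λ and |T|.*

The next deduction is the one made in [3] for prime fields.

**Corollary 8.** *Fix an odd prime p and c > 0. Let q = pʳ with r prime. Let A and B generate PGL₂(𝔽_q), with neither lying in PSL₂(𝔽_q). Suppose that they satisfy no non-trivial relation of length at most c log q. Then the spectral gap of their Cayley graph is bounded below in terms of p and c.*

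*Proof.* We may assume that q is large. In the free group on X and Y, the words of even length form a subgroup F. It is free on X², XY and XY⁻¹, and it maps onto Γ = PSL₂(𝔽_q). We measure length in F using this basis. Let m be the largest even integer with 32m ≤ c log q. Then no non-trivial element of F of length at most 16m maps to the identity.

Let H be a proper subgroup of Γ. Let Σ be the set of elements of F of length at most m that map into H. As r is prime, Theorem 6 shows that H is metabelian or has order at most max(60, p³). In the latter case, |Σ| ≤ max(60, p³).

In the former case, the commutators of elements of Σ commute with each other in F. They therefore lie in a cyclic subgroup, and take at most 8m + 1 values. Fix a non-trivial h in Σ, if there is one. Two elements having the same commutator with h differ by an element of its centraliser, which is cyclic. Hence |Σ| ≤ (8m + 1)(4m + 1).

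By Kesten's bound, the m-step random walk on F gives each element probability at most (√5/3)^m. So the mass of H is less than |Γ|^(−κ), for some κ > 0 depending only on c. Theorem 7(2) now gives a spectral gap for Γ. This passes to PGL₂(𝔽_q), because our generators of Γ have length two in A and B, and A interchanges the two cosets of Γ. □

## 3. The proof of the main theorem

We begin with a statement about a single cover, in which expansion plays no part.

**Theorem 9.** *Let C be a tame Galois cover of a smooth projective curve over k, with group G of order d. Let γ = gon(C). Then either d ≤ 84γ³, or G has a subgroup of index at most 24 with an abelian quotient of order at least d/(24γ).*

*Proof.* Let L = k(C), and pick y in L of degree γ. Let L₀ be the field generated by the translates of y under G, and let C₀ be its curve. Let N be the kernel of the action of G on L₀, and let Γ = G/N. Put

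$$a=[L^N:L_0],\qquad b=[L_0:k(y)],$$

so that γ = |N|ab.

Suppose that a p-subgroup P of Γ fixes a point of C₀. Then P permutes the points of C/N lying over it, of which there are at most a. The cover C/N → C/G is tame, so P permutes them freely. Therefore

$$|P|\le a.\tag{$*$}$$

If g(C₀) ≥ 2, then Proposition 5, Corollary 4 and (∗) give |Γ| ≤ 84a³b². Hence d = |N||Γ| ≤ 84γ³.

If g(C₀) = 1, then Γ has an abelian subgroup of index at most 24. Since |Γ| ≥ d/γ, the second alternative holds.

If g(C₀) = 0, we go through Theorem 6. By (∗), a Sylow p-subgroup of Γ has order at most a.

- If Γ is cyclic or dihedral, the second alternative holds as before.
- If |Γ| ≤ 60, then d ≤ 60γ.
- If Γ is an extension of a cyclic group by a p-group, its cyclic quotient has order at least |Γ|/a ≥ d/γ.
- If Γ is PSL₂(𝔽_q) or PGL₂(𝔽_q), then |Γ| ≤ q³ ≤ a³, and so d ≤ γ³. □

*Proof of Theorem 1(1).* A graph of bounded valence with dᵢ vertices has diameter O(λᵢ⁻¹ log dᵢ). So our Cayley graphs have diameter Dᵢ ≤ (log dᵢ)^O(1). By the Reidemeister–Schreier process, a subgroup of index at most 24 has a generating set of size at most 24|S|, for which its diameter is at most Dᵢ. Its abelian quotients thus have order at most (2Dᵢ + 1)^(24|S|). The second alternative of Theorem 9 then gives gon(Uᵢ) ≥ dᵢ/(log dᵢ)^O(1). For large i, either alternative implies the required bound. □

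We now turn to the examples. Write ν = (s² − 1)/2 and f(z) = z^(q+1) + sz + ν. Let W be the set of roots of

$$\Phi(x)=x\,f(x^{q-1})=x^{q^2}+s\,x^q+\nu x.$$

This is a two-dimensional vector space over 𝔽_q. Since Φ′ = ν is a unit on U, the fundamental group of U acts on W. The map x ↦ x^(q−1) identifies the lines in W with the roots of f. So V_q is étale over U, and the group G of C_q is a subgroup of PGL₂(𝔽_q).

**Lemma 10.** *The action on W is tame. Put η = ζ_(q²−1) and ξ = η^(q+1) = ζ_(q−1). Then σ₁ and σ₋₁ each have eigenvalues ξ and 1, and σ_∞ has eigenvalues η^(−2) and η^(−2q).*

*Proof.* Consider s = ±1, where ν has valuation one. The Newton polygon of Φ shows that the roots of positive valuation form a line W₀, whose non-zero elements have valuation 1/(q − 1). The remaining roots are units. Inertia acts trivially on the residue field, and hence on W/W₀. It acts on W₀ as it does on a (q − 1)-th root of a local parameter.

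It remains to show that wild inertia, which acts unipotently, acts trivially. Substituting z = 1 + u and s = −1 + v gives

$$f=u^{q+1}+u^q+vu+\tfrac12v^2.$$

As a polynomial in u, this has one root of valuation 0, one of valuation 1, and q − 1 of valuation 1/(q − 1). So the ramification indices of V_q over s = −1 are 1, 1 and q − 1, which are prime to p. Wild inertia therefore fixes every line in W, and so is trivial on W. The symmetry (z, s) ↦ (−z, −s) deals with s = 1.

At infinity, s and ν have valuations −1 and −2. The Newton polygon of Φ is a single segment, and all non-zero roots have valuation −2/(q² − 1). Taking leading coefficients embeds W in k, linearly over 𝔽_q. Under this embedding, wild inertia acts trivially and σ_∞ acts as multiplication by η^(−2). This element has degree two over 𝔽_q, so the eigenvalues are as stated. □

*Proof of Theorem 1(2).* The equation f = 0 can be rewritten as

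$$(s+z)^2=1+z^2-2z^{q+1}.$$

The derivative of the right-hand side is 2(z − z^q). So a multiple root lies in 𝔽_q, where the right-hand side equals 1 − z². The multiple roots are thus ±1. They are double roots, since the second derivative is 2. This leaves q − 3 simple roots. Hence V_q is connected, and is hyperelliptic of genus (q − 5)/2. It is tame by Lemma 10.

The group G is transitive on ℙ¹(𝔽_q). By Lemma 10, it contains an element of order q − 1 ≥ 8 with two fixed points there. We compare this with Theorem 6. Transitivity excludes the cyclic and dihedral groups and those fixing a point. The order of the element excludes all other proper subgroups of PGL₂(𝔽_q). So G = PGL₂(𝔽_q), which has order q³ − q.

Let x₁, x₂ be a basis of W, and let y = x₁/x₂. This is fixed by scalars, so it lies in L = k(C_q). The space x₂⁻¹W = 𝔽_q + 𝔽_q y is the set of roots of

$$x^{q^2}+s'x^q+\nu'x,\qquad s'=s\,x_2^{\,q-q^2},\quad \nu'=\nu\,x_2^{\,1-q^2}.$$

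Hence s′ and ν′ lie in k(y). So does

$$t=s'^{\,q+1}/\nu'^{\,q}=s^{q+1}/\nu^q.$$

As a rational function of s, this has degree 2q. Thus y is non-constant and [L : k(t)] = 2q|G|. The group G acts faithfully on k(y) by fractional linear transformations, and it fixes t. So [k(y) : k(t)] ≥ |G|, and y has degree at most 2q on C_q. □

*Proof of Theorem 1(3).* The Schreier graph of V_q is a quotient of the Cayley graph of G, so its spectral gap is at least as large. We therefore need only consider C_q.

Let S be arbitrary. The words of length at most three in S that lie in PSL₂(𝔽_q) generate that subgroup. By Theorem 7(1), the Cayley graph of G has diameter D ≤ (log q)^O(1). The spectral gap of a Cayley graph is at least 1/(|S|D²), as recalled in Section 3 of [6]. So the family is esperantist.

Now take S = S_ι. Let A and B be the images of σ₁ and σ₋₁ in GL(W). Both have determinant ξ, which is not a square in 𝔽_q. We will show that they usually satisfy no short relation in G, by counting words as in [7].

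Divide A and B by the same square root of ξ, to obtain A₁ and B₁ in SL₂(k). By Lemma 10 and the relation σ₁σ₋₁σ_∞ = 1,

$$\operatorname{tr}A_1=\operatorname{tr}B_1=\alpha:=\xi^{1/2}+\xi^{-1/2},\qquad \operatorname{tr}A_1B_1=\tau:=\eta^{q-1}+\eta^{1-q}.$$

Each of α and τ lies in a set of size at most 2q that is independent of ι. The pair (α, τ) determines η^(q+1) and η^(q−1) up to inversion. So it arises from at most eight values of η.

Let ω be a non-trivial reduced word in two letters. By the Fricke trace identities, the trace of ω on a pair of matrices in SL₂ is an integer polynomial P_ω, of degree at most |ω|, in the traces of the two matrices and of their product. Set

$$R_\omega(X,Y)=P_\omega(X,X,Y)^2-4.$$

If ω(A, B) is trivial in G, then R_ω(α, τ) = 0. Lemma 11 below shows that R_ω is non-zero modulo p. It therefore vanishes at no more than 4q|ω| of the possible pairs (α, τ).

Let n = ⌊(log₃ q)/4⌋. There are at most 2·3ⁿ non-trivial reduced words of length at most n. So at most 64n3ⁿq values of η allow a relation of length at most n. But η is uniformly distributed over φ(q² − 1) = q^(2−o(1)) values. For large q, the probability of such a relation is therefore at most q^(−1/2).

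These probabilities have a finite sum over the powers q of p. By the Borel–Cantelli lemma, for almost every ι there is no such relation once q is large. Corollary 8 then gives a uniform spectral gap for all large primes r. The finitely many remaining graphs are connected, so the whole family is an expander family. □

**Lemma 11.** *For every non-trivial reduced word ω, the polynomial R_ω is non-zero modulo p.*

*Proof.* Conjugation does not change traces, so we may assume that ω is cyclically reduced. Choose h in SL₂(k) with no zero entries. Then h⁻¹ has none either. Over k((v)), put

$$A_0=\mathrm{diag}(v,v^{-1}),\qquad B_0=hA_0h^{-1}.$$

These matrices have equal traces. Modulo v, the matrices vA₀ and vA₀⁻¹ reduce to the two diagonal idempotents of rank one. The matrices vB₀ and vB₀⁻¹ reduce to their conjugates by h.

No letter of ω is cyclically adjacent to its inverse. Hence the reduction of v^|ω| tr ω(A₀, B₀) modulo v is a product of entries of h and h⁻¹, possibly the empty product. It is therefore non-zero. So tr ω(A₀, B₀) has a pole, and its square is not 4. Thus R_ω does not vanish at (tr A₀, tr A₀B₀). □

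## References

1. S. Abhyankar, *Projective polynomials*, Proc. Amer. Math. Soc. **125** (1997) 1643–1650.
2. D. Abramovich, *A linear lower bound on the gonality of modular curves*, Internat. Math. Res. Notices (1996) 1005–1011.
3. J. Bourgain and A. Gamburd, *Uniform expansion bounds for Cayley graphs of SL₂(𝔽_p)*, Ann. of Math. **167** (2008) 625–642.
4. A. Cadoret, *Note on the gonality of abstract modular curves*, The Arithmetic of Fundamental Groups (PIA 2010), Springer, 2012.
5. A. Cadoret and A. Tamagawa, *Gonality of abstract modular curves in positive characteristic*, Compos. Math. **152** (2016) 2405–2442.
6. J. Ellenberg, C. Hall and E. Kowalski, *Expander graphs, gonality, and variation of Galois representations*, Duke Math. J. **161** (2012) 1233–1275.
7. A. Gamburd, S. Hoory, M. Shahshahani, A. Shalev and B. Virág, *On the girth of random Cayley graphs*, Random Structures Algorithms **35** (2009) 100–117.
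8. A. Grothendieck, *Revêtements étales et groupe fondamental (SGA 1)*, Lecture Notes in Math. 224, Springer, 1971.
9. M. Lackenby, *The asymptotic behaviour of Heegaard genus*, Math. Res. Lett. **11** (2004) 139–149.
10. B. Poonen, *Gonality of modular curves in characteristic p*, Math. Res. Lett. **14** (2007) 691–701.
11. L. Pyber and E. Szabó, *Growth in finite simple groups of Lie type*, J. Amer. Math. Soc. **29** (2016) 95–146.
12. J.-P. Serre, *Local Fields*, Springer, 1979.
13. H. Stichtenoth, *Über die Automorphismengruppe eines algebraischen Funktionenkörpers von Primzahlcharakteristik I*, Arch. Math. **24** (1973) 527–544.
14. H. Stichtenoth, *Algebraic Function Fields and Codes*, second edition, Springer, 2009.
15. A. Tamagawa, *Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups*, J. Algebraic Geom. **13** (2004) 675–724.
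16. R. Valentini and M. Madan, *A Hauptsatz of L. E. Dickson and Artin–Schreier extensions*, J. Reine Angew. Math. **318** (1980) 156–177.
17. E. Breuillard, B. Green, R. Guralnick and T. Tao, *Expansion in finite simple groups of Lie type*, J. Eur. Math. Soc. **17** (2015) 1367–1434.
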